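\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tX}{\widetilde{X}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{df}[teo]{Definition}
\newtheorem{es}[teo]{Example}

\title{Multi-normal cones and multi-specialization through convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Honda and Prelli which describes the multi-normal cone along a general family of submanifolds by means of multicones. After taking logarithms, the essential step is one application of Farkas' lemma. Convexity also yields their formulas for the fibers and the sections of the multi-specialization.
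\end{abstract}

\tableofcontents

\section*{Introduction}

Specialization along a submanifold \cite{KS90} was extended to subanalytic sheaves in \cite{Pr13}, and to families of nested or transversal submanifolds in \cite{HP13,HPY}. In \cite{HP15}, Honda and Prelli treat an arbitrary simultaneously linearizable family $\chi$, allowing rational weights in the local model. To each point $\xi$ of the zero section of the multi-normal deformation they attach multicones, which are open sets defined by monomial inequalities. Their main geometric result, Theorem 2.27, says that $\xi$ lies outside the multi-normal cone of a set $Z$ exactly when $Z$ misses the germ of some multicone. Its counterparts for sheaves are a formula for the sections of the multi-specialization (Theorem 4.8) and one for its fibers (Equation (4.2)).

Our purpose is to give simpler proofs of these three statements, for every weight matrix and every point $\xi$, including degenerate actions and fixed points.

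The difficulty in the geometric theorem is to lift a point of a thin multicone to a point of the deformation near $\xi$. In \cite{HP15} the lift is built one variable at a time. This requires a comparison of two semigroups, a second system of elimination operations, and the repeated use of a lemma on sequences. We obtain the whole lift at once. The exponents of the relevant monomials generate a polyhedral cone $\Gamma$, whose inequalities are read off from the weight matrix. Up to a translation and a small error, minus the logarithm of a point of the multicone lies in the dual cone of $\Gamma$. Its Farkas multipliers then give the deformation parameters (Lemma \ref{lem:lift}). It only remains to check that the monomials chosen in \cite{HP15} generate $\Gamma$.

For sheaves we use neighborhoods whose fibers are convex in the logarithms of the deformation parameters. They are given by explicit inequalities. This makes unnecessary both the theory of multi-conic sheaves and the inductive decomposition theorem of \cite[Appendix A.3]{HP15}.

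Several ingredients come from earlier work. The cone $\Gamma$ is the cone of exponents of the auxiliary semigroup $\widehat{\G}$ of \cite{HP15}, and the easy half of Proposition \ref{prop:cofinal} is the computation of Lemma 2.28 there. Lemma \ref{lem:FM} is the classical step of Fourier--Motzkin elimination, which also underlies \cite[Proposition 2.24]{HP15}. Logarithms and polyhedral duality were used in \cite{EHS} to describe monomial images of cubes. The scheme of Section \ref{sec:sheaves} is the one used for a single submanifold in \cite[Theorem 4.2.3]{KS90} and \cite{Pr13}, where the fibers are intervals. Honda and Prelli have since published a monograph \cite{HP25} on the subject. We have not had access to it, and all numbers and comparisons refer to \cite{HP15}.

Section \ref{sec:def} recalls the definitions and states the theorem, which is proved in Section \ref{sec:proof}. Section \ref{sec:sheaves} is devoted to fibers and sections. The Appendix contains a standard gluing argument. No result of \cite{HP15} is used, and we do not discuss its applications to asymptotic expansions.

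\section{Multi-normal deformation and multicones}\label{sec:def}

In this section we recall from \cite{HP15} the objects which enter the theorem.

\subsection{The local model}

Let $X=\R^{n_0}\times\dots\times\R^{n_m}$, with points $x=(x^{(0)},\dots,x^{(m)})$, and put $|x^{(*)}|=(|x^{(1)}|,\dots,|x^{(m)}|)$. Let $A=(a_{jk})$ be an $\ell\times m$ matrix with entries in $\mathbb{Q}_{\ge0}$. The family $\chi$ consists of the submanifolds $M_j=\{x^{(k)}=0\text{ whenever }a_{jk}\ne0\}$. Fix a rational $\sigma>0$ such that $\sigma A$ is integral. The group $T=(\R_{>0})^\ell$ acts on $X$ by
\[
t\cdot y=\big(y^{(0)},\varphi_1(t)^\sigma y^{(1)},\dots,\varphi_m(t)^\sigma y^{(m)}\big),
\qquad \varphi_k(t)=\prod_j t_j^{a_{jk}}.
\]
The multi-normal deformation is $\tX=X\times\R^\ell$, with the polynomial map $p(y;t)=t\cdot y$ to $X$. Put $\Omega=X\times T$ and $S=X\times\{0\}$. We write $y$ for the point $(y;0)$ of $S$, and call a subset of $S$ \emph{conic} if it is $T$-invariant. The \emph{multi-normal cone} of $Z\subset X$ is
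\[
C_\chi(Z)=S\cap\overline{\Omega\cap p^{-1}(Z)}.
\]
It is conic, since the maps $(y;t)\mapsto(g\cdot y;t/g)$, $g\in T$, preserve $p$ and $\Omega$.

We fix $\xi\in S$ and set
\[
\pi(\xi)=p(\xi;0),\qquad r=|\xi^{(*)}|,\qquad J=\{k;\ r_k=0\}.
\]
We use multi-index notation, with $0^0=1$.

\subsection{Semigroups and families of cones}\label{ss:cones}

A \emph{pair} $(f,v)$ consists of a monomial $f$ with rational exponents in $\tau_1,\dots,\tau_m$, $\lambda_1,\dots,\lambda_\ell$ and a \emph{value} $v\ge0$. Pairs are multiplied componentwise, and $[H]$ is the semigroup with unit generated by a set $H$ of pairs.

Let $H$ be a finite set of pairs $(\tau^\alpha,v)$ with $\alpha_k\ge0$ for $k\in J$. The family $C(\xi,H)$ consists of the \emph{multicones}
\begin{equation}\label{eq:cone}
\big\{x\in X;\ x^{(k)}\in W_k\ (k\notin J),\quad
\big||x^{(*)}|^\alpha-v\big|<\epsilon\ \text{ for }(\tau^\alpha,v)\in H\big\}.
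\end{equation}
Here $1\le k\le m$, $\epsilon>0$, and $W_k\subset\R^{n_k}\setminus\{0\}$ is an open cone containing $\xi^{(k)}$.

The sets $H$ used in \cite{HP15} are the following; their construction matters only in Subsection \ref{ss:gen}. Let $L$ be the rank of $A$, and number rows and columns so that the upper left $L\times L$ block is invertible. Solve the equations $\tau_k=\varphi_k(\lambda)$ $(k\le L)$ for $\lambda_1,\dots,\lambda_L$. The solutions $\theta_1,\dots,\theta_L$, written $\varphi_j^{-1}$ in \cite{HP15}, are monomials in $\tau_1,\dots,\tau_L,\lambda_{L+1},\dots,\lambda_\ell$. Put
\[
\theta_j=\lambda_j\quad(j>L),\qquad \psi_k=\tau_k/\varphi_k(\theta)\quad(k>L).
\]
Each column of $A$ is a combination of the first $L$, so $\varphi_k(\theta)$ is a monomial in $\tau_1,\dots,\tau_L$ alone. Let $k_1<\dots<k_q$ be the elements of $J\cap\{1,\dots,L\}$, and let $r^+$ be $r$ with these entries replaced by $1$. The set $G$ consists of the pairs
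\[
(\theta_j,0)\quad(1\le j\le\ell),\qquad(\psi_k,\psi_k(r^+))\quad(L<k\le m),
\]
and of the inverses of those whose value is not zero.

The semigroup $\G$ is obtained from $[G]$ by keeping the pairs $(\tau^\alpha,v)$ with $\alpha_{k_1},\dots,\alpha_{k_q}\ge0$, and replacing $v$ by $0$ if one of these exponents is positive. Two semigroups $\mathcal A,\mathcal B$ are \emph{equivalent} if $\langle\mathcal A\rangle_{N_1}\subset\langle\mathcal B\rangle_{N_2}\subset\mathcal A$ for some $N_1,N_2\ge1$, where $\langle\cdot\rangle_N$ is the set of $N$-th powers. The family $C(\xi)$ is the union of the $C(\xi,H)$ over the finite sets $H$ with $[H]$ equivalent to $\G$.

There is also an explicit choice of $H$. Let $F$ be a finite set of pairs and let $\nu(f)$ be the exponent of a given variable in $f$. Consider:
\begin{enumerate}
\item[F1.] the pairs $(f,v)\in F$ with $\nu(f)=0$;
\item[F2.] the pairs $(f,0)$, for $(f,v)\in F$ with $\nu(f)>0$;
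\item[F3.] the products $(f,v)^a(g,w)^b$ of pairs in $F$ with $\nu(f)>0>\nu(g)$, where $a,b$ are the coprime positive integers such that $\nu(f^ag^b)=0$.
\end{enumerate}
For the variable $\lambda_j$, F1 and F3 form the set $\LL^\lambda_j(F)$. For the variable $\tau_k$, all three form the set $\LL_k(F)$. Put
\[
F^0=\LL^\lambda_\ell\circ\dots\circ\LL^\lambda_{L+1}(G),\qquad
F^q=\LL_{k_q}\circ\dots\circ\LL_{k_1}(F^0).
\]

\begin{teo}[{\cite[Theorem 2.27]{HP15}}]\label{teo:main}
For any $\xi\in S$ and $Z\subset X$, these three conditions are equivalent:
\begin{enumerate}
\item[(i)] $\xi\notin C_\chi(Z)$;
\item[(ii)] $Z$ misses $V\cap U$ for some $V\in C(\xi)$ and some open $U\ni\pi(\xi)$;
\item[(iii)] $Z$ misses $V\cap U$ for some $V\in C(\xi,F^q)$ and some open $U\ni\pi(\xi)$.
\end{enumerate}
\end{teo}

\section{Characterization of the multi-normal cone}\label{sec:proof}

In this section we prove Theorem \ref{teo:main}. We use two classical facts, for which see \cite{Sch}. \emph{Farkas' lemma}: a linear form which is non-negative wherever the linear forms $l_1,\dots,l_N$ are all non-negative is a non-negative combination of them. \emph{Gordan's lemma}: the lattice points of a rational polyhedral cone form a finitely generated semigroup.

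\subsection{The cone of exponents}

For any $r\in\R_{\ge0}^m$ put
\[
\Gamma(r)=\{\alpha\in\R^m;\ A\alpha\ge0,\ \alpha_k\ge0\text{ whenever }r_k=0\}.
\]
For $\alpha\in\Gamma(r)$ put $v_r(\alpha)=r^\alpha\,0^{A\alpha}$. Thus $v_r(\alpha)$ is $r^\alpha$ if $A\alpha=0$ and is $0$ otherwise. Note that $v_r(\alpha+\alpha')=v_r(\alpha)v_r(\alpha')$.

\begin{df}
A finite set of pairs is \emph{adapted to $r$} if its elements have the form $(\tau^\alpha,v_r(\alpha))$ with $\alpha\in\Gamma(r)$, and their exponents generate $\Gamma(r)$ as a convex cone.
\end{df}

\begin{lem}\label{lem:lift}
Let $H$ be adapted to $r$ and let $\delta>0$. There is $\epsilon>0$ with the following property. If $\tau\in\R^m_{\ge0}$ satisfies $\tau_k>0$ for $k\notin J$ and
\begin{equation}\label{eq:hyp}
|\tau^\alpha-v|<\epsilon\qquad\text{for all }(\tau^\alpha,v)\in H,
\end{equation}
then there is $t\in(0,\delta)^\ell$ such that $|\tau_k/\varphi_k(t)^\sigma-r_k|<\delta$ for all $k$.
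\end{lem}

\begin{proof}
We may assume that all $\tau_k$ are positive. Indeed, for an index with $\tau_k=0$ the conclusion holds for every $t$, and replacing these entries by small positive numbers preserves \eqref{eq:hyp}.

Put $\eta=\delta/2$. Let $b_k=r_k$ for $k\notin J$ and $b_k=\eta$ for $k\in J$, and set
\[
c_k=\varphi_k(\eta,\dots,\eta)^\sigma b_k,\qquad u_k=\log(\tau_k/c_k).
\]
Then $\langle\alpha,u\rangle=\log(\tau^\alpha/c^\alpha)$. Let $E$ be the set of exponents of the pairs in $H$ with non-zero value, and let $w$ be the orthogonal projection of $u$ on the span of $E$.

Let $\epsilon\to0$; the limits below are uniform in $\tau$ subject to \eqref{eq:hyp}. For $\alpha\in E$ we have $A\alpha=0$ and $\alpha_k=0$ $(k\in J)$. Hence $c^\alpha=v_r(\alpha)$ and $\langle\alpha,u\rangle\to0$. It follows that $w\to0$. For the other exponents $\alpha$ of $H$ we have $\langle\alpha,u\rangle\to-\infty$.

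Therefore, for small $\epsilon$, the form $\langle\cdot,w-u\rangle$ vanishes on $E$ and is positive on the other exponents of $H$. So it is non-negative on $\Gamma(r)$. By Farkas' lemma,
\[
w_k-u_k=\sigma\sum_j\beta_ja_{jk}+\gamma_k,\qquad
\beta_j\ge0,\quad\gamma_k\ge0,\quad\gamma_k=0\ \ (k\notin J).
\]
Take $t_j=\eta e^{-\beta_j}$. Then
\[
\tau_k/\varphi_k(t)^\sigma=b_k\,e^{w_k-\gamma_k}.
\]
This equals $r_ke^{w_k}$ for $k\notin J$, and is at most $\eta e^{w_k}$ for $k\in J$. Since $w\to0$, the lemma follows.
\end{proof}

For $\delta>0$ let $B_\delta\subset\tX$ be defined by
\begin{equation}\label{eq:box}
\begin{gathered}
|y^{(0)}-\xi^{(0)}|<\delta,\qquad |t_j|<\delta\ \ (1\le j\le\ell),\\
\big||y^{(k)}|-r_k\big|<\delta\ \ (1\le k\le m),\qquad y^{(k)}\in W_k^\delta\ \ (k\notin J),
\end{gathered}
\end{equation}
where $W_k^\delta$ is the cone of non-zero vectors making an angle less than $\delta$ with $\xi^{(k)}$. These sets form a basis of open neighborhoods of $\xi$ in $\tX$.

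\begin{prop}\label{prop:cofinal}
Let $H$ be adapted to $r$. Consider the sets $V\cap U$, where $V\in C(\xi,H)$ and $U$ is an open neighborhood of $\pi(\xi)$. Each of them contains some $p(B_\delta\cap\Omega)$. Conversely, each $p(B_\delta\cap\Omega)$ contains one of them, with $V$ semialgebraic and $U$ a ball centered at $\pi(\xi)$.
\end{prop}

\begin{proof}
Let $(y;t)\in\Omega$ tend to $\xi$ and put $x=t\cdot y$. Then $x\to\pi(\xi)$, each $x^{(k)}$ is a positive multiple of $y^{(k)}$, and
\[
|x^{(*)}|^\alpha=|y^{(*)}|^\alpha\,t^{\sigma A\alpha}\longrightarrow v_r(\alpha)\qquad(\alpha\in\Gamma(r)).
\]
So $x$ eventually lies in any given $V\cap U$.

Conversely, given $\delta$, define $V$ by \eqref{eq:cone} with $W_k=W_k^\delta$ and the $\epsilon$ of Lemma \ref{lem:lift}. Let $U$ be the ball of radius $\delta$ about $\pi(\xi)$. For $x\in V\cap U$ apply the lemma to $\tau=|x^{(*)}|$. The point $(t^{-1}\cdot x;t)$ lies in $B_\delta\cap\Omega$, and its image is $x$.
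\end{proof}

\subsection{Generators}\label{ss:gen}

We now check that the sets of Subsection \ref{ss:cones} are adapted.

\begin{lem}\label{lem:FM}
Let a finite set $E$ generate a convex cone $K$, and let $\nu$ be a linear form. Then $K\cap\{\nu=0\}$ is generated by $E\cap\{\nu=0\}$ and the vectors $|\nu(g)|f+\nu(f)g$, where $f,g\in E$ and $\nu(f)>0>\nu(g)$. Adding $E\cap\{\nu>0\}$, we get generators of $K\cap\{\nu\ge0\}$.
\end{lem}

\begin{proof}
Suppose a non-negative combination of $E$ involves such $f$ and $g$. Take out the largest possible multiple of $|\nu(g)|f+\nu(f)g$; this removes $f$ or $g$. After finitely many steps the remaining terms include no two on which $\nu$ has opposite signs. The value of $\nu$ on the remainder has not changed, and both claims follow.
\end{proof}

\begin{prop}\label{prop:adapted}
The set $F^q$ is adapted to $r$. There are finite sets $H$ with $[H]$ equivalent to $\G$, and all of them are adapted to $r$.
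\end{prop}

\begin{proof}
We identify monomials with their vectors of exponents. By the definition of $\theta$ and $\psi_k$,
\begin{equation}\label{eq:basis}
\tau^\alpha=\theta^{A\alpha}\prod_{k>L}\psi_k^{\alpha_k}.
\end{equation}
So the $\ell+m-L$ monomials $\theta_j,\psi_k$ span the space of monomials in the $\ell+m-L$ variables $\tau,\lambda_{L+1},\dots,\lambda_\ell$, and hence form a basis of it. Those inverted in $G$ are the $\psi_k$ with $r_k\ne0$. Reading \eqref{eq:basis} as the expansion in this basis, we get:
\begin{enumerate}
\item[(a)] $\tau^\alpha$ lies in the convex cone generated by the monomials of $G$ if and only if $\alpha\in\Gamma(r^+)$.
\item[(b)] The pairs in $[G]$ free of $\lambda$ are the $(\tau^\alpha,v_{r^+}(\alpha))$ with $\alpha\in\Gamma(r^+)\cap\Lambda$, where $\Lambda$ is the lattice $\{\alpha;\ A\alpha\in\Z^\ell,\ \alpha_k\in\Z\ (k>L)\}$.
\end{enumerate}
To check the value in (b), note that a factor $(\theta_j,0)$ occurs if $A\alpha\ne0$, and evaluate \eqref{eq:basis} at $r^+$ if $A\alpha=0$. The definitions also give:
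\begin{enumerate}
\item[(c)] Changing the $k$-th entry of a vector from $1$ to $0$ intersects its cone $\Gamma$ with $\{\alpha_k\ge0\}$. It keeps the value of $\alpha$ if $\alpha_k=0$, and makes it $0$ if $\alpha_k>0$.
\end{enumerate}

By (a), (b) and Lemma \ref{lem:FM}, the set $F^0\subset[G]$ is adapted to $r^+$. By (c) and the same lemma, each $\LL_{k_i}$ produces a set adapted to the vector whose $k_i$-th entry has been changed to $0$. So $F^q$ is adapted to $r$.

By (b) and (c) we have $\G=\{(\tau^\alpha,v_r(\alpha));\ \alpha\in\Gamma(r)\cap\Lambda\}$. By Gordan's lemma, $\G=[H]$ for some finite $H$. If $[H]$ is only equivalent to $\G$, every element of either semigroup has a positive power in the other. As $\Gamma(r)$ is generated by its lattice points, $H$ is adapted to $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Condition (i) says that $Z$ misses $p(B_\delta\cap\Omega)$ for some $\delta$. Let $H$ be any set adapted to $r$. By Proposition \ref{prop:cofinal}, (i) holds if and only if $Z$ misses some $V\cap U$ with $V\in C(\xi,H)$. Now apply Proposition \ref{prop:adapted}.
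\end{proof}

\begin{es}
Two lines in $\R^3$ meeting cleanly give $A=\left(\begin{smallmatrix}1&0&1\\0&1&1\end{smallmatrix}\right)$. For $r=(0,0,1)$, the cone $\Gamma(r)$ is generated by the unit vectors and $(1,1,-1)$, all with value $0$. The multicones are given by $x_3\in W_3$, $|x_k|<\epsilon$ $(k=1,2,3)$ and $|x_1x_2|<\epsilon|x_3|$. Compare \cite[Example 2.26]{HP15}.
\end{es}

\section{Fibers and sections of the multi-specialization}\label{sec:sheaves}

In this section we prove the two formulas for sheaves. Let $\mathbf k$ be a field, $s:S\to\tX$ the inclusion, and $\rho$ the morphism from a manifold to its subanalytic site. The multi-specialization of $F\in D^b(\mathbf k_{X_{sa}})$ is
\[
\nu^{sa}_\chi F=s^{-1}R\Gamma_\Omega\,p^{-1}F.
\]

We need the following general facts. For S1--S3 see \cite{KS01} and \cite[\S\S1, 2]{Pr08}.
\begin{enumerate}
\item[S1.] Every subanalytic sheaf is a filtrant inductive limit of sheaves $\rho_*F_i$ with $F_i$ $\R$-constructible. On $\R$-constructible sheaves, $R\rho_*=\rho_*$ and $\rho_*$ commutes with inverse images.
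\item[S2.] Cohomology on a bounded subanalytic open set commutes with filtrant inductive limits.
\item[S3.] A subanalytic sheaf with surjective restriction maps, for instance an injective one, is acyclic on every subanalytic open set. If an increasing sequence $U_N$ is a covering of $U$ in the site, then $R\Gamma(U;\cdot)\simeq R\varprojlim R\Gamma(U_N;\cdot)$, as one sees on an injective resolution.
\item[S4.] If $f$ is a surjective submersion with contractible fibers, then $F\simeq Rf_*f^{-1}F$ for classical sheaves $F$ \cite[Proposition 3.3.9 and Remark 3.3.10]{KS90}.
\item[S5.] Call a set \emph{definable} if it is given by a first-order formula in semialgebraic and bounded subanalytic sets. Definable sets are subanalytic, and definable functions of one variable have polynomial growth at infinity \cite{vdD}.
\end{enumerate}
For a subanalytic open set $V\subset S$ we have the usual formula
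\begin{equation}\label{eq:taut}
H^j(V;\nu^{sa}_\chi F)\simeq\varinjlim_WH^j(W\cap\Omega;p^{-1}F),
\end{equation}
where $W$ runs over the subanalytic open neighborhoods of $V$ in $\tX$. Since $V$ may be unbounded, we include a proof in the Appendix.

\subsection{The fiber formula}

\begin{df}
A subanalytic open set $W\subset\tX$ is \emph{fiberwise convex} if $t,y^{(1)},\dots,y^{(m)}$ are bounded on $W$ and, for each $x\in X$, the set $\{u\in\R^\ell;\ (e^{-u}\cdot x;e^u)\in W\}$ is convex.
\end{df}

\begin{lem}\label{lem:descent}
If $W$ is fiberwise convex, then $U=p(W\cap\Omega)$ is open and subanalytic, and $R\Gamma(U;F)\to R\Gamma(W\cap\Omega;p^{-1}F)$ is an isomorphism.
\end{lem}

\begin{proof}
The map $p$ is proper on $\overline W$, so $U$ is subanalytic. In the coordinates $(x,u)$ on $\Omega$, it is the projection to $x$. So $U$ is open, and $W\cap\Omega\to U$ is a surjective submersion with convex fibers.

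Cutting with $\{|y^{(0)}|<N\}$ and using S3, we may assume that $W$ is bounded. By truncation we may assume that $F$ is a sheaf, and by S1 and S2 that it is a classical $\R$-constructible sheaf. Then S4 applies.
\end{proof}

\begin{teo}[{\cite[(4.2)]{HP15}}]
For every $\xi\in S$,
\[
(H^j\rho^{-1}\nu^{sa}_\chi F)_\xi\simeq\varinjlim H^j(V\cap U;F),
\]
where $V$ runs over the subanalytic members of $C(\xi,F^q)$ and $U$ over the open balls centered at $\pi(\xi)$.
\end{teo}

\begin{proof}
For fixed $x$, each condition in \eqref{eq:box} is either independent of $u$ or given by affine inequalities in $u$. So $B_\delta$ is fiberwise convex. By \eqref{eq:taut} and Lemma \ref{lem:descent}, the left-hand side is $\varinjlim_\delta H^j(p(B_\delta\cap\Omega);F)$. Propositions \ref{prop:cofinal} and \ref{prop:adapted} give the result.
\end{proof}

\subsection{Sections on conic open sets}

Let $V\subset S$ be open, conic and subanalytic. As in \cite{HP15}, we assume that each block $k=1,\dots,m$ satisfies one of two conditions:
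\begin{enumerate}
\item[\bf Va.] $y^{(k)}\ne0$ for all $y\in V$.
\item[\bf Vb.] $V$ is stable under replacing the block $y^{(k)}$ by $0$.
\end{enumerate}

\begin{teo}[{\cite[Theorem 4.8]{HP15}}]\label{teo:sections}
Let $\mathcal U$ be the family of subanalytic open sets $U\subset X$ with $C_\chi(X\setminus U)\cap V=\emptyset$. Then
\[
H^j(V;\nu^{sa}_\chi F)\simeq\varinjlim_{U\in\mathcal U}H^j(U;F).
\]
\end{teo}

The statement does not change if the blocks with a zero column in $A$ are merged with the block $y^{(0)}$. So we assume that there are none. Then, for each integer $R\ge1$, every orbit in $V$ meets
\[
V_R=\{y\in V;\ |y^{(k)}|<R\ \ (1\le k\le m)\}.
\]

\begin{lem}\label{lem:nbhd}
Every subanalytic open neighborhood $W$ of $V_R$ in $\tX$ contains a fiberwise convex one.
\end{lem}

\begin{proof}
Let $K$ be the set of blocks satisfying Va, and put $d(y)=\min\{1,\operatorname{dist}(y,S\setminus V_R)\}$. For $y\in V_R$ define
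\[
\kappa(y)=\min\Big\{\tfrac12,\ \ \sup_{t\in T}d(t\cdot y),\ \ R-|y^{(k)}|\ (1\le k\le m),\ \ |y^{(k)}|\ (k\in K)\Big\}.
\]
This function is positive and lower semicontinuous, and it is definable on each $V_R\cap\{|y^{(0)}|\le N\}$. For $x\in X$ the set $\{u;\ e^{-u}\cdot x\in V_R\}$ is convex, because $V$ is conic. On this set $\log\kappa(e^{-u}\cdot x)$ is concave: the first two entries of the minimum are constant, those of the third kind are concave, and those of the last kind have affine logarithms.

We claim that, for $c>0$, the bounded set
\[
E_{N,c}=\{y\in V_R;\ |y^{(0)}|\le N,\ \kappa(y)\ge c\}
\]
has its closure in $V_R$. Let $y_i\in E_{N,c}$ tend to $y$. Then $|y^{(k)}|\le R-c$ for $k\ge1$, and $y^{(k)}\ne0$ for $k\in K$. Choose $t_i\in T$ with $d(t_i\cdot y_i)\ge c/2$. After passing to a subsequence, $t_i\cdot y_i$ tends to a point $z\in V_R$. If $k\ge1$ and $y^{(k)}\ne0$, the factors $\varphi_k(t_i)^\sigma$ are bounded, so $(t_i\cdot y)^{(k)}\to z^{(k)}$. Thus $t_i\cdot y$ tends to a point obtained from $z$ by replacing some blocks satisfying Vb by $0$. That point lies in $V$. Since $V$ is open and conic, $y\in V$, and the claim follows.

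Give $\tX$ the sup norm. Let $h_N(c)$ be the minimum of $1$ and the distance from $E_{N,c}$ to $\tX\setminus W$. By the claim, $h_N$ is positive. It is also non-decreasing and definable. By S5 there are positive integers $b_1\le b_2\le\cdots$ with $h_N(c)\ge c^{b_N}$ for $0<c\le\frac12$. Hence
\[
W'=\bigcup_{N\ge1}\big\{(y;t);\ y\in V_R,\ |y^{(0)}|<N,\ \max_j|t_j|<\kappa(y)^{b_N}\big\}
\]
is an open neighborhood of $V_R$ contained in $W$. Over a given $y^{(0)}$, the union reduces to the term with the least $N>|y^{(0)}|$. So $W'$ is locally a finite union of definable sets, and is subanalytic. Its fiber over $x$ is given by $\max_ju_j<b_N\log\kappa(e^{-u}\cdot x)$, and is convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:sections}]
For $U\in\mathcal U$, the complement $W_U$ of $\overline{\Omega\setminus p^{-1}(U)}$ in $\tX$ is a subanalytic open neighborhood of $V$, and $p(W_U\cap\Omega)\subset U$. Pulling back by $p$ therefore defines a morphism
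\begin{equation}\label{eq:map}
\varinjlim_{U\in\mathcal U}H^j(U;F)\longrightarrow H^j(V;\nu^{sa}_\chi F).
\end{equation}

Let $W$ be a fiberwise convex neighborhood of $V_R$. The conic set $C_\chi(X\setminus p(W\cap\Omega))$ misses $V_R$, and hence misses $V$. So $p(W\cap\Omega)\in\mathcal U$. These sets are cofinal in $\mathcal U$, by Lemma \ref{lem:nbhd} applied to $W_U$. By \eqref{eq:taut} and Lemmas \ref{lem:descent} and \ref{lem:nbhd}, the composite of \eqref{eq:map} with the restriction to $V_R$ is thus an isomorphism, for all $j$ and $R$.

In particular, the transition maps of the systems $\{H^j(V_R;\nu^{sa}_\chi F)\}_R$ are isomorphisms. The $V_R$ form a covering of $V$ in $S_{sa}$, so S3 gives $H^j(V;\nu^{sa}_\chi F)\simeq H^j(V_R;\nu^{sa}_\chi F)$. Hence \eqref{eq:map} is an isomorphism.
\end{proof}

\appendix
\section{Appendix}

We prove \eqref{eq:taut} by the usual shrinking argument; compare \cite[\S1.5]{Pr08}. For a sheaf $I$ on $\tX_{sa}$, the sheaf $s^{-1}I$ is associated with the presheaf $V\mapsto\varinjlim_{W\supset V}I(W)$. It is enough to show that this presheaf is already a sheaf. For injective $I$ it then has surjective restriction maps, so it is acyclic by S3. Applying this to an injective resolution of $R\Gamma_\Omega p^{-1}F$ gives \eqref{eq:taut}.

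Every covering of $V$ is refined by a covering $\{V_a\}$ which is locally finite in $S$, so we consider only these. Neighborhoods $W_a$ of $V_a$ may be taken inside $V_a\times\R^\ell$. They then form a covering of their union in $\tX_{sa}$, which shows that the presheaf is separated.

Let sections $g_a\in I(W_a)$ agree on neighborhoods $W_{ab}\subset W_a\cap W_b$ of $V_a\cap V_b$, with $W_{aa}=W_a$. Put $d_a=\min\{1,\operatorname{dist}(\cdot,S\setminus V_a)\}$ and $V'_a=\{2d_a>\max_bd_b\}$. These subanalytic open sets cover $V$, and $V'_a\subset\overline{V'_a}\cap V\subset V_a$. Remove from $V\times\R^\ell$ the locally finite family of closed sets
\[
\big((\overline{V'_a}\cap\overline{V'_b})\times\R^\ell\big)\setminus W_{ab}.
\]
What remains is a subanalytic open neighborhood $W$ of $V$. The restrictions of the $g_a$ to $W\cap(V'_a\times\R^\ell)$ glue to a section on $W$. It agrees with $g_a$ near each $V_a\cap V'_b$, and hence near $V_a$. This proves the assertion.

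\end{document}
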